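\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{app}{Application}
\newtheorem{assumption}{Assumption}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{\normalfont\Large Two-Stroke Relaxation Oscillators without Blow-Up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em two-stroke relaxation oscillation} is a periodic motion made up of one slow drift and one fast excursion. Jelbart and Wechselberger proved existence, uniqueness and strong stability of such oscillations for planar singular perturbation problems in non-standard form, using Fenichel theory and a blow-up of the jump-off point. We give a short, elementary proof of their theorem. After a change of time, the perturbed system becomes a logarithmic barrier approximation of a motion with a one-sided constraint, and a single Gronwall estimate controls its orbits around the whole cycle. No slow manifold, normal form or Riccati equation is needed. The same estimate gives a rate of convergence, and the leading order terms of the period and of the Floquet exponent.
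\end{abstract}

\section{Introduction}\label{IntroSec}

Relaxation oscillations, whose study goes back to van der Pol \cite{vdP}, alternate between slow and fast motion. In Le Corbeiller's terminology \cite{LeC} the van der Pol cycle has four `strokes', whereas many transistor and friction oscillators have only two. Jelbart \& Wechselberger \cite{JW} take
\begin{equation}\label{Model}
x'=(1-y)y,\qquad y'=(x-1+y)y+\epsilon
\end{equation}
as their basic two-stroke model, and study it within the class of systems
\begin{equation}\label{Gen}
z'=H(z;\epsilon)=N(z)f(z)+\epsilon G(z;\epsilon),\qquad z\in\mathbb{R}^2,\qquad 0<\epsilon\ll1 .
\end{equation}
Here $f$ is scalar, $N$ and $G$ are vector fields, and the dash refers to the fast time $t$.

Their main result \cite[Theorem 4.1]{JW} concerns a singular cycle $\Gamma$ which follows the attracting part of the curve $\{f=0\}$ to a jump-off point $F$, and returns along an orbit of $N$. It asserts that a tubular neighbourhood of $\Gamma$ contains a unique two-stroke relaxation cycle $\Gamma_\epsilon$ for small $\epsilon$, that $\Gamma_\epsilon$ is attracting with Floquet exponent at most $-K/\epsilon$, and that $\Gamma_\epsilon\to\Gamma$ in the Hausdorff distance. The proof uses geometric singular perturbation theory (GSPT): Fenichel's theorems \cite{Fen} along the slow stroke, and a blow-up in three charts at $F$.

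The aim of this article is to prove the same theorem with neither tool. We use a time variable in which {\em both} strokes have duration of order one. In this time, the term which is singular as $\epsilon\to0$ has a favourable sign in the equation for the distance to $\Gamma$, up to an error of size $\epsilon$. This sign does not depend on normal hyperbolicity, so the estimate needs no separate treatment of $F$.

\begin{rem}
Passage through a jump point has been analysed by matched asymptotics \cite{MR} and by blow-up \cite{KSa}; the proof in \cite{JW} is modelled on \cite{KSa,KSb}. As is noted in \cite{JW}, the theorem also follows from the theory of De Maesschalck, Dumortier \& Roussarie \cite{DDR}, who treat cycles with any number of slow parts and contact points of arbitrary order. The quantity $I$ below is their {\em slow divergence integral}, and its role in deciding stability and uniqueness is well known. Our rescaled system can also be read as a regularised Filippov system \cite{Fil} with a visible fold. Such folds are analysed by asymptotic methods in \cite{BS} and by repeated blow-up in \cite{Kri}, and two-stroke oscillators with piecewise smooth limits are studied by blow-up in \cite{JKSW}. None of the results just listed is used in our proof.
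\end{rem}

\begin{rem}
The ideas behind our estimate are borrowed from other fields. Combining the monotonicity of a constraint force with Gronwall's inequality is the standard uniqueness argument for sweeping processes and reflected equations \cite{Mor,Tan}. The use of an adapted quadratic form when this force is oblique is due to Lions \& Sznitman \cite{LS}. Inequality \eqref{Mono} is the duality gap calculation for the logarithmic barrier \cite[Section 11.2]{BV}. Related energy estimates are used in \cite{KM} to obtain hysteresis operators as limits of fast-slow systems. Our contribution is to show that every two-stroke oscillator \eqref{Gen} has this barrier structure, and that the whole theorem follows from it.
\end{rem}

Section \ref{ExmpSec} explains the idea for a friction oscillator. In Section \ref{FrameworkSec} we state the assumptions and prove the tracking estimate, and in Section \ref{ROSec} we deduce the theorem. Section \ref{ConcSec} compares the two proofs and concludes. Appendix \ref{RateApp}, which is not needed for the theorem, improves our rate of convergence from $\epsilon^{1/2}$ to the familiar $\epsilon^{2/3}$.

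\section{A two-stroke oscillator in applications}\label{ExmpSec}

The transistor and stick-slip models of \cite{JW}, including \eqref{Model}, have the form \eqref{Gen} with
\begin{equation}\label{SS}
N(x,y)=\begin{pmatrix}v_0-y\\ x-\mu(y)\end{pmatrix},\qquad f(x,y)=y,\qquad G=\begin{pmatrix}0\\1\end{pmatrix},
\end{equation}
where $v_0>0$ is the belt speed and $\mu$ is the friction law. They are brought into this form by a change of time, which we now undo. Set $ds=y\,dt$ on $\{y>0\}$. An orbit $z=(x,y)$ and the singular stick-slip cycle $\gamma=(\gamma_1,\gamma_2)$ then satisfy
\[
\frac{dz}{ds}=N(z)+\alpha G,\qquad \frac{d\gamma}{ds}=N(\gamma)+\beta G .
\]
Here $\alpha=\epsilon/y$, while $\beta=\mu(0)-\gamma_1\ge0$ during stick ($\gamma_2=0$) and $\beta=0$ during slip ($\gamma_2>0$). Hence
\[
(\alpha-\beta)(y-\gamma_2)=\epsilon-\alpha\gamma_2-\beta y\le\epsilon .
\]
If $L$ is a Lipschitz constant for $N$ in the region considered, it follows that
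\[
\frac12\frac{d}{ds}|z-\gamma|^2\le L|z-\gamma|^2+\epsilon .
\]
One revolution takes a bounded time $s$, so an orbit starting on the singular cycle stays $\Oh(\sqrt\epsilon)$-close to it during the landing, the slow drift and the jump.

Two things change for a general system \eqref{Gen}. The field $G$ need not point into $\{f>0\}$, which we correct by an $\Oh(\epsilon)$ shift of $f$. It also need not be normal to $\{f=0\}$, which we correct by measuring distance differently.

\section{A general framework}\label{FrameworkSec}

We only require that $f$ is $C^2$, that $N$ is $C^1$, and that $G$ is $C^1$ in $(z,\epsilon)$. On the whole plane we set
\[
\lambda=\langle\nabla f,N\rangle,\qquad g=\langle\nabla f,G(\,\cdot\,;0)\rangle ,
\]
and $\det(N|G)$ stands for the determinant with columns $N$ and $G$. Assumptions \ref{BasicAss} and \ref{ROAss} below restate Assumptions 3.1 and 4.1 of \cite{JW}, except that we do not need the zeros of $N$ to be isolated.

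\subsection{Layer problem}

The {\em layer problem} is the limiting system $z'=N(z)f(z)$.

\begin{assumption}\label{BasicAss}
Neither $\nabla f$ nor $N$ vanishes anywhere on the {\em critical manifold} $S=\{f=0\}$.
\end{assumption}

Along layer orbits we have $f'=\lambda f$. Thus $S^a=S\cap\{\lambda<0\}$ is attracting and $S^r=S\cap\{\lambda>0\}$ is repelling. In particular, no nonconstant layer orbit leaves a point of $S^a$ or tends to a point of $S^r$.

\begin{defn} (Contact point).
A point $F\in S$ with $\lambda(F)=0$ is a contact point. It has order one if the orbit of $N$ through $F$ has an exactly quadratic tangency with $S$.
\end{defn}

The first two derivatives of $f$ along an orbit of $N$ are $\lambda$ and $\langle\nabla\lambda,N\rangle$. Order one therefore means that $\langle\nabla\lambda,N\rangle|_F\ne0$.

\subsection{Reduced problem}

On $S^a\cup S^r$, the projection of $G$ along $N$ onto the tangent line of $S$ defines the {\em reduced problem}
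\begin{equation}\label{RP}
\frac{dz}{d\tau}=R(z):=G(z;0)-\frac{g(z)}{\lambda(z)}N(z),
\end{equation}
where $\tau=\epsilon t$ is the slow time.

\begin{defn} (Jump-off point).
A contact point $F$ of order one is a jump-off point if $g(F)\neq0$ and the reduced flow on both sides of $F$ is directed towards $F$.
\end{defn}

\begin{assumption}\label{ROAss}
The layer and reduced problems satisfy the following.
\begin{itemize}
\item[(A1)] $S=S^a\cup\{F\}\cup S^r$, where $F$ is a jump-off point.
\item[(A2)] A heteroclinic orbit of the layer problem joins $F$ to a point $L_F\in S^a$, and a trajectory of the reduced problem leads from $L_F$ to $F$.
\end{itemize}
\end{assumption}

Denote the closures of these two orbits by $\Gamma^L$ and $\Gamma^R$. Then $\Gamma=\Gamma^L\cup\Gamma^R$ is a simple closed curve, and $\lambda<0$ on $\Gamma^R\setminus\{F\}$. Replacing $(N,f)$ by $(-N,-f)$ does not alter $H$, $\lambda$ or $R$, so we may assume that
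\[
f>0\quad\text{on }\Gamma\setminus\Gamma^R .
\]
Since $N$ does not vanish at $F$ or $L_F$, the flow of $N$ then traverses $\Gamma^L$ from $F$ to $L_F$ in finite time. We claim that
\begin{equation}\label{Signs}
\langle\nabla\lambda,N\rangle|_F>0,\qquad g(F)>0,\qquad \det(N|G)\neq0\ \text{ on }\Gamma^R\text{ for }\epsilon=0 .
\end{equation}
The first inequality holds because $f\ge0$ on $\Gamma^L$. If $g(F)$ were negative, then
\[
\frac{d\lambda}{d\tau}=\langle\nabla\lambda,G\rangle-\frac{g}{\lambda}\langle\nabla\lambda,N\rangle
\]
would be negative on $S^a$ near $F$, and $\lambda$ could not tend to $0$ from below along $\Gamma^R$. For the third claim, on $\Gamma^R\setminus\{F\}$ we have $\det(N|G)=\det(N|R)$, where $N$ is transverse to $S$ and $R\ne0$ is tangent to it. At $F$, the vector $N\neq0$ is tangent and $G$ is transverse.

\subsection{A common timescale for both strokes}

On the compact arc $\Gamma^R$ we have $g>0$ near $F$, and $\lambda<0$ except at $F$. We can therefore fix a constant $b\ge1$ with $g-(b-1)\lambda>0$ on $\Gamma^R$. Define
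\[
u=f+b\epsilon,\qquad B=G-bN,\qquad m=\langle\nabla f,B\rangle .
\]
Then $H=uN+\epsilon B$, and the choice of $b$ says that
\begin{equation}\label{mPos}
m>-\lambda\ge0\quad\text{on }\Gamma^R\text{ for }\epsilon=0 .
\end{equation}
On $\{u>0\}$ we introduce the time $s$ by $ds=u\,dt$. System \eqref{Gen} becomes
\begin{equation}\label{Barrier}
\frac{dz}{ds}=N(z)+\alpha B(z;\epsilon),\qquad \alpha=\frac{\epsilon}{u(z)}=\frac{d\tau}{ds} .
\end{equation}
The singular cycle solves an equation of the same shape.

\begin{lem}\label{GammaLem}
The curve $\Gamma$ has a continuous, piecewise $C^1$ parameterisation $\gamma$ of some period $T$, one-to-one on $[0,T)$, such that
\begin{equation}\label{Sing}
\frac{d\gamma}{ds}=N(\gamma)+\beta B(\gamma;0),\qquad 0\le\beta\le1,\qquad \beta f(\gamma)=0
\end{equation}
for a piecewise continuous function $\beta(s)$. Along $\Gamma^R$, the time of the reduced problem is given by $d\tau=\beta\,ds$.
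\end{lem}

\begin{proof}
On $\Gamma^L$ take $\beta=0$. On $\Gamma^R$ take $\beta=-\lambda/m$, which lies in $[0,1)$ by \eqref{mPos} and vanishes only at $F$. Since $R=B-(m/\lambda)N$, the continuous field $N+\beta B$ equals $\beta R$ on $\Gamma^R\setminus\{F\}$, and it equals $N(F)\ne0$ at $F$. Its flow therefore traverses $\Gamma^R$ from $L_F$ to $F$ in finite time, with $d\tau=\beta\,ds$.
\end{proof}

In particular, the duration of the slow stroke and the slow divergence integral,
\begin{equation}\label{SDI}
\tau_0:=\int_{\Gamma^R}d\tau=\int_0^T\beta\,ds>0,\qquad
I:=\int_{\Gamma^R}\lambda\,d\tau=\int_0^T\lambda(\gamma)\beta\,ds<0,
\end{equation}
are finite. The next lemma allows us to work in the region $\{u\ge\epsilon\}$, where $0<\alpha\le1$. Let $V_r$ denote the closed $r$-neighbourhood of $\Gamma$.

\begin{lem}\label{RegionLem}
For all sufficiently small $r,\epsilon>0$:
\begin{itemize}
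\item[(i)] a forward orbit of \eqref{Gen} starting in $\{u\ge\epsilon\}$ remains there for as long as it remains in $V_r$;
\item[(ii)] every periodic orbit of \eqref{Gen} in $V_r$ meets $\{u\ge\epsilon\}$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{Signs} and \eqref{mPos}, the arc $\Gamma^R$ has a simply connected open neighbourhood $W$ on which $\lambda+m>0$ and $\det(N|G)\ne0$ for all small $\epsilon$. Since $\Gamma\cap\{f\le0\}=\Gamma^R$ and $b\ge1$, for small $r$ we have
\[
V_r\cap\{u\le\epsilon\}\subset V_r\cap\{f\le0\}\subset W .
\]
At a point of $V_r$ with $u=\epsilon$ we thus obtain $du/dt=\lambda u+\epsilon m=\epsilon(\lambda+m)>0$, which proves (i). Moreover, $\det(N|H)=\epsilon\det(N|G)\ne0$ on $W$, so $W$ contains no equilibrium. A planar periodic orbit encloses an equilibrium and $W$ is simply connected, so $W$ contains no periodic orbit. This proves (ii).
\end{proof}

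\subsection{Tracking the singular cycle}

\begin{prop}\label{Track}
Let $h:\mathbb{R}^2\to\mathbb{R}$ be $C^1$. There are constants $\eta_0,C>0$ with the following property. Suppose that $s_0\in\mathbb{R}$, $\epsilon>0$, $u(z_0)\ge\epsilon$ and
\[
\eta:=|z_0-\gamma(s_0)|+\sqrt\epsilon\le\eta_0 .
\]
Then the solution of \eqref{Barrier} with $z(s_0)=z_0$ exists for $s\in[s_0,s_0+2T]$, and on this interval it satisfies $0<\alpha\le1$ and
\begin{equation}\label{TrackEst}
|z(s)-\gamma(s)|\le C\eta,\qquad
\bigg|\int_{s_0}^{s}\big(h(z)\alpha-h(\gamma)\beta\big)\,d\tilde s\,\bigg|\le C\eta .
\end{equation}
\end{prop}

\begin{proof}
In this proof the dash denotes $d/ds$, and $f$, $\nabla f$, $B$, $m$ without arguments are evaluated at $\gamma(s)$ with $\epsilon=0$. These are Lipschitz, piecewise $C^1$ functions of $s$, and $f\ge0$. Since $m>0$ wherever $f=0$, we can fix $k>0$ such that
\[
\rho:=m+kf>0\quad\text{on all of }\Gamma .
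\]
Set
\[
\xi=z-\gamma,\qquad q=|\xi|+\epsilon,\qquad w=u(z)-f,\qquad v=\det(B|\xi) .
\]
We work on the maximal subinterval of $[s_0,s_0+2T]$, starting at $s_0$, on which the solution exists and $|\xi|<r$. There $u(z)\ge\epsilon$ and $0<\alpha\le1$ by Lemma \ref{RegionLem}(i). All constants below are independent of $\epsilon$, $s_0$, $z_0$ and of the small number $r$. We measure the error by
\[
E=w^2+v^2+f|\xi|^2 .
\]

First, we compare $E$ with $|\xi|^2$. Taylor's theorem gives
\[
w=\langle\nabla f,\xi\rangle+\Oh(|\xi|^2+\epsilon),
\]
so $w=\Oh(q)$ and $E=\Oh(q^2)$. The quadratic form $\langle\nabla f,\xi\rangle^2+\det(B|\xi)^2+f|\xi|^2$ is positive definite at every point of $\Gamma$, because either $f>0$ or $\langle\nabla f,B\rangle=m>0$ there. By compactness, $|\xi|^2\le C(E+|\xi|^4+\epsilon^2)$. Fixing $r$ small enough to absorb the quartic term, we obtain
\begin{equation}\label{Coercive}
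|\xi|^2\le C(E+\epsilon^2).
\end{equation}

Second, we differentiate $E$. The identities $\alpha u(z)=\epsilon$ and $\beta f=0$ give the two key relations
\begin{align}
(\alpha-\beta)w&=\epsilon-\alpha f-\beta u(z)\le\epsilon,\label{Mono}\\
(\alpha-\beta)f&=\epsilon-\alpha w=\Oh(q).\label{Small}
\end{align}
Subtracting \eqref{Sing} from \eqref{Barrier}, and using that $\alpha$ is bounded, we find
\[
\xi'=(\alpha-\beta)B+\Oh(q).
\]
Hence $v'=\Oh(q)$, because $\det(B|B)=0$. Also $(f|\xi|^2)'=\Oh(q^2)$, by \eqref{Small}. Using \eqref{Small} once more,
\begin{equation}\label{wEq}
\begin{split}
w'&=\lambda(z)+\alpha\,m(z;\epsilon)-\lambda(\gamma)-\beta m\\
&=(\alpha-\beta)m+\Oh(q)=(\alpha-\beta)\rho+\Oh(q).
\end{split}
\end{equation}
Since $\rho>0$, inequalities \eqref{Mono} and \eqref{Coercive} now yield
\begin{equation}\label{EEq}
E'=2\rho\,(\alpha-\beta)w+\Oh(q^2)\le C(E+\epsilon).
\end{equation}
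By Gronwall's inequality, $E+\epsilon\le e^{2CT}(E(s_0)+\epsilon)=\Oh(\eta^2)$, and so $|\xi|=\Oh(\eta)$. For small $\eta_0$ this gives $|\xi|\le r/2$. As the solution stays in the compact set $V_r\cap\{u\ge\epsilon\}$, the maximal subinterval is all of $[s_0,s_0+2T]$. This proves the first estimate in \eqref{TrackEst}.

Finally, we now know that $q$ and $w$ are $\Oh(\eta)$, so \eqref{wEq} gives
\[
h(z)\alpha-h(\gamma)\beta=h(\gamma)(\alpha-\beta)+\Oh(\eta)=\frac{h(\gamma)}{\rho}\,w'+\Oh(\eta).
\]
The function $h(\gamma)/\rho$ is Lipschitz in $s$, and an integration by parts gives the second estimate.
\end{proof}

\section{Existence of two-stroke relaxation oscillations}\label{ROSec}

\begin{defn}\label{RODef} (Two-stroke relaxation cycle).
A singular two-stroke cycle is a closed curve formed by one heteroclinic orbit of the layer problem followed by one nonconstant trajectory segment of the reduced problem. A two-stroke relaxation cycle is a family of periodic orbits of \eqref{Gen} which converges to such a curve in the Hausdorff distance $d_H$ as $\epsilon\to0$. Families which agree for all small $\epsilon$ are identified.
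\end{defn}

The following result contains \cite[Theorem 4.1]{JW}.

\begin{thm}\label{ROThm}
Let system \eqref{Gen} satisfy Assumptions \ref{BasicAss} and \ref{ROAss}. Then $\Gamma$ has a neighbourhood $U_0$, and there is a constant $K>0$, with the following property. For every neighbourhood $U$ of $\Gamma$ there exists $\epsilon_0>0$ such that for $\epsilon\in(0,\epsilon_0)$:
\begin{itemize}
\item[(1)] System \eqref{Gen} has exactly one periodic orbit $\Gamma_\epsilon$ in $U_0$. It lies in $U$, and it is the unique two-stroke relaxation cycle in $U$.
\item[(2)] $d_H(\Gamma_\epsilon,\Gamma)=\Oh(\sqrt\epsilon)$.
\item[(3)] The nontrivial Floquet multiplier $\nu_\epsilon$ of $\Gamma_\epsilon$, and its period $\tau_\epsilon$ in slow time, satisfy
\[
\epsilon\ln\nu_\epsilon=I+\Oh(\sqrt\epsilon),\qquad \tau_\epsilon=\tau_0+\Oh(\sqrt\epsilon).
\]
In particular, $\Gamma_\epsilon$ is attracting and its Floquet exponent is at most $-K/\epsilon$, whether it is taken per period, as $\ln\nu_\epsilon$, or per unit of slow time, as $\tau_\epsilon^{-1}\ln\nu_\epsilon$.
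\end{itemize}
\end{thm}

\begin{proof}
Shift $s$ so that $p_0=\gamma(0)$ satisfies $f(p_0)>0$. Let $\Sigma$ be a short segment centred at $p_0$, orthogonal to $n=N(p_0)$, meeting $\Gamma$ only at $p_0$, and parameterised by arclength. Near $p_0$ the vector field \eqref{Barrier} is $N+\Oh(\epsilon)$, and so it is uniformly transverse to $\Sigma$. Thus, for small $\epsilon$,
\begin{itemize}
\item[$(*)$] the orbit through a point at a small distance $d$ from $p_0$ crosses $\Sigma$ within a forward or backward $s$-time $\Oh(d)$, at a distance $\Oh(d)$ from $p_0$.
\end{itemize}

First, we construct the return map. Let $z(0)=p\in\Sigma$, with $\eta=|p-p_0|+\sqrt\epsilon$ small. Proposition \ref{Track} gives $|z(T)-p_0|=\Oh(\eta)$. By $(*)$, the orbit crosses $\Sigma$ at a time $T_p=T+\Oh(\eta)$, in a point $\Pi(p)$ with
\begin{equation}\label{Ret}
|\Pi(p)-p_0|=\Oh(\eta).
\end{equation}
This is its first return to $\Sigma$, because $z$ is uniformly close to $\gamma$, and $\gamma$ avoids $\Sigma$ on $(0,T)$. By transversality $\Pi$ is $C^1$. Liouville's formula, applied to the solutions $H$ and $\partial z/\partial p$ of the variational equation of \eqref{Gen}, gives the classical expression
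\[
\frac{d\Pi}{dp}=\frac{\langle H(p;\epsilon),n\rangle}{\langle H(\Pi(p);\epsilon),n\rangle}\,\exp\int\dv H\,dt ,
\]
where the integral is taken along the orbit from $p$ to $\Pi(p)$. The prefactor is $1+\Oh(\eta)$. Since $\dv H=\lambda+u\dv N+\epsilon\dv B$ and $dt=ds/u$, we have
\[
\epsilon\dv H\,dt=\big(\lambda\alpha+\epsilon\dv N+\epsilon\alpha\dv B\big)\,ds=\big(\lambda\alpha+\Oh(\epsilon)\big)\,ds .
\]
Proposition \ref{Track} with $h=\lambda$ and with $h=1$, together with \eqref{SDI}, therefore gives
\begin{equation}\label{Der}
\epsilon\ln\frac{d\Pi}{dp}=I+\Oh(\eta),\qquad \int_0^{T_p}\alpha\,ds=\tau_0+\Oh(\eta).
\end{equation}

Second, we prove existence. As $I<0$, by \eqref{Der} there is a fixed closed segment $J\subset\Sigma$, centred at $p_0$, on which
\[
0<\frac{d\Pi}{dp}\le e^{I/(2\epsilon)}\le\frac12
\]
for all small $\epsilon$. By \eqref{Ret}, $|\Pi(p_0)-p_0|=\Oh(\sqrt\epsilon)$. Hence $\Pi$ is a contraction of $J$ into itself for small $\epsilon$, and its fixed point $p_\epsilon$ satisfies
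\[
|p_\epsilon-p_0|\le2\,|\Pi(p_0)-p_0|=\Oh(\sqrt\epsilon).
\]
Let $\Gamma_\epsilon$ be the periodic orbit through $p_\epsilon$. For this orbit $\eta=\Oh(\sqrt\epsilon)$, so \eqref{TrackEst} proves (2) and \eqref{Der} proves (3). By (2), $\Gamma_\epsilon$ is a two-stroke relaxation cycle, and it lies in any given neighbourhood of $\Gamma$ once $\epsilon$ is small.

Third, we prove uniqueness in $U_0=V_{r_0}$, for a small fixed $r_0$. By Lemma \ref{RegionLem}(ii), a periodic orbit in $U_0$ contains a point $z_0$ with $u(z_0)\ge\epsilon$. Choose $s_0\in[-T,0]$ with $|z_0-\gamma(s_0)|\le r_0$. By Proposition \ref{Track}, the solution with $z(s_0)=z_0$ satisfies $|z(0)-p_0|=\Oh(r_0+\sqrt\epsilon)$. If $r_0$ and $\epsilon$ are small enough, then $(*)$ shows that the orbit meets $J$ at some point $p$. It contains all the iterates $\Pi^j(p)$ and, being compact, their limit $p_\epsilon$. It therefore equals $\Gamma_\epsilon$.

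Finally, we pass to an arbitrary $U$ by noting that $\Gamma$ is the only singular two-stroke cycle. Indeed, the fast part of any such cycle runs from $S^r\cup\{F\}$ to $S^a\cup\{F\}$. The reduced flow cannot leave $F$, so the slow part lies in $S^a\cup\{F\}$. Its endpoint is the starting point of the fast part, and hence is $F$. By \eqref{Signs}, both local halves of the orbit of $N$ through $F$ lie in $\{f>0\}$, so only one layer orbit leaves $F$, and the cycle is $\Gamma$. Every two-stroke relaxation cycle thus lies in $U_0$ for small $\epsilon$, and coincides with $\Gamma_\epsilon$.
\end{proof}

\begin{rem}
The proof in \cite{JW} takes $U$ to be sufficiently thin. In that case $U\subset U_0$, and $\Gamma_\epsilon$ is the only periodic orbit of any kind in $U$. For a wide $U$ one has to specify the kind of cycle, as we did in Definition \ref{RODef}: a hyperbolic limit cycle of $N$ in $U\setminus S$ would also persist, although it has no slow stroke.
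\end{rem}

\begin{app} (Two-stroke oscillator model \eqref{SS}).
Here $F=(\mu(0),0)$, and on $S$ we have $\lambda=x-\mu(0)$ and $dx/d\tau=v_0/(\mu(0)-x)$. Suppose that the layer orbit leaving $F$ lands at $L_F=(\mu(0)-\ell,0)$ with $\ell>0$. Then Theorem \ref{ROThm} applies, and evaluating \eqref{SDI} gives
\[
\tau_\epsilon=\frac{\ell^2}{2v_0}+\Oh(\sqrt\epsilon),\qquad
\epsilon\ln\nu_\epsilon=-\frac{\ell^3}{3v_0}+\Oh(\sqrt\epsilon).
\]
For system \eqref{Model} one has $v_0=1$, and the numerical value of $L_F$ in \cite{JW} corresponds to $\ell\approx12.2$.
\end{app}

\begin{rem}
Theorem \ref{ROThm}, applied to $-H$, also covers singular cycles with a jump-on point and a repelling slow stroke. It gives a unique repelling two-stroke cycle with Floquet exponent at least $K/\epsilon$, as in \cite[Theorem 4.2]{JW}.
\end{rem}

\section{Conclusion and future work}\label{ConcSec}

The proof in \cite{JW} composes three transition maps. One rests on Fenichel's slow manifolds and their stable foliations. Another rests on a blow-up, which involves a centre manifold in the entry chart, the asymptotics of a special Riccati solution in the rescaling chart, and a resonant saddle in the exit chart. Here all of this is replaced by the differential inequality \eqref{EEq}. Beyond the basic theory of ordinary differential equations, we used only Gronwall's inequality, Liouville's formula, the contraction principle, and the fact that a planar periodic orbit encloses an equilibrium. The argument also needs very little smoothness.

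GSPT does provide local information which the theorem does not ask for and which we do not recover, such as smooth slow manifolds and the coefficient of the $\epsilon^{2/3}$ delay at $F$. Our argument also relies on $\Gamma$ lying on one side of $S$, and on $g(F)\neq0$, so it says nothing about canards. It would be natural to apply it stroke by stroke to cycles of van der Pol type, and to critical manifolds of codimension one in $\mathbb{R}^n$.

\appendix

\section{The rate $\epsilon^{2/3}$}\label{RateApp}

Theorem 4.1 of \cite{JW} states no rate of convergence, but the blow-up in its proof gives a displacement $\Oh(\epsilon^{2/3})$ after the jump. A small change to $E$ recovers this order along the whole cycle.

\begin{prop}
Proposition \ref{Track} and Theorem \ref{ROThm} remain true with $\sqrt\epsilon$ replaced by $\delta=\epsilon^{2/3}$.
\end{prop}

\begin{proof}
Let $\eta=|z_0-\gamma(s_0)|+\delta$ be small. Then Proposition \ref{Track} applies, and we keep the notation and estimates of its proof. Define
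\[
\tilde w=\sgn(w)\max\{|w|-\delta,0\},\qquad \tilde E=\tilde w^2+v^2+f|\xi|^2+\delta^2 .
\]
By \eqref{Coercive}, $q^2\le C\tilde E$. Since $\tilde w^2$ is a $C^1$ function of $w$ with derivative $2\tilde w$, the calculation leading to \eqref{EEq} gives
\[
\tilde E'=2\rho\,(\alpha-\beta)\tilde w+\Oh(\tilde E).
\]
If $\tilde w<0$, then $f>u(z)>0$, so $\beta=0$ and the first term is negative. If $\tilde w>0$, then $u(z)>f+\delta$, so
\[
\alpha-\beta\le\kappa(s):=\max\Big\{\frac{\epsilon}{f+\delta}-\beta,\,0\Big\}.
\]
In all cases, therefore, $(\tilde E^{1/2})'\le C(\tilde E^{1/2}+\kappa)$.

Let $\sigma$ be the distance from $s$ to the nearest time at which $\gamma$ passes through $F$ or $L_F$. Since $\langle\nabla\lambda,N\rangle|_F>0$ and $\lambda(L_F)<0$, there is a constant $c>0$ such that $f\ge c\sigma^2$ on $\Gamma^L$ and $\beta=-\lambda/m\ge c\sigma$ on $\Gamma^R$. Hence
\[
\int_0^T\kappa\,ds\le2\int_0^\infty\frac{\epsilon\,d\sigma}{c\sigma^2+\delta}
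+2\int_0^\infty\max\Big\{\frac{\epsilon}{\delta}-c\sigma,\,0\Big\}\,d\sigma
=\Oh\Big(\frac{\epsilon}{\sqrt\delta}+\frac{\epsilon^2}{\delta^2}\Big)=\Oh(\delta).
\]
Gronwall's inequality gives $\tilde E^{1/2}=\Oh(\eta)$, and so $q=\Oh(\eta)$. The integration by parts in the proof of Proposition \ref{Track}, and the proof of Theorem \ref{ROThm}, now apply with $\delta$ in place of $\sqrt\epsilon$.
\end{proof}

\end{document}
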